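\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Weakly neutral coatings]{Weakly neutral coatings of inclusions of arbitrary shape in $\R^{N}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a bounded domain of conductivity $a\neq 1$ be placed in a medium of conductivity $1$ filling $\R^{N}$. The weakly neutral inclusion problem asks for a coating of conductivity $b$ such that the polarization tensor of the coated body vanishes. We prove that such a coating exists for every shape of the domain if and only if either $a>1$ and $b^{-1}-1\geq (N-1)(a-1)$, or $a<1$ and $b-1\geq (N-1)(a^{-1}-1)$. When $N\geq 3$, existence was known only for small perturbations of a ball.

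The full result gives an explicit sufficient condition for a given domain, in terms of its own polarization tensor. It also identifies the domains that can be coated with materials of arbitrarily low contrast. The coating is smooth, and it is star-shaped if the domain is. The results for a given domain extend to perfect conductors and insulators.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout, $N\geq 2$ and $\R^{N}$ is filled with a medium of conductivity $1$. A body placed in a uniform field is seen from afar as a dipole. This paper is about the following question: Can a body of \emph{arbitrary} shape be wrapped in one homogeneous isotropic material in such a way that the dipole disappears, whatever the direction of the field?

To be precise, call \emph{core} any bounded Lipschitz domain $D\subset \R^{N}$, and \emph{coating} of $D$ any bounded open set $\Omega \supset \overline{D}$. Given $a,b\in (0,\infty )$ with $a\neq 1$, let $S:=\Omega \setminus D$ be the shell and set
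\begin{equation}
\sigma :=a\text{ in }D,\qquad \sigma :=b\text{ in }S,\qquad \sigma :=1\text{ elsewhere.}  \label{sigma}
\end{equation}
If $e\in \R^{N}$, the potential $u$ generated by the field $e$ solves $\nabla \cdot (\sigma \nabla u)=0$ and, up to an additive constant,
\begin{equation}
u(x)=e\cdot x-\frac{Me\cdot x}{\omega _{N}|x|^{N}}+O(|x|^{-N})\quad \text{as }|x|\rightarrow \infty ,  \label{far}
\end{equation}
where $\omega _{N}$ is the area of the unit sphere. The symmetric matrix $M=M(D,S)$ is the \emph{polarization tensor} \cite{AmKa07}, and the coating is \emph{weakly neutral} if $M=0$. We write $M(D):=M(D,\emptyset )$ for the tensor of the bare core.

If $D$ is a ball and $1$ lies strictly between $a$ and $b$, a suitable concentric ball is even neutral, that is, $u=e\cdot x$ outside $\Omega $ (Hashin and Shtrikman \cite{HaSh62}). Neutrality is a very rigid property; see \cite{KaLe14}, \cite{MiSe01} when $N=2$ and \cite{Conf26} for recent progress in higher dimension. Weak neutrality amounts to only finitely many conditions. It is the first of the conditions used to enhance approximate cloaking \cite{AmKaLeLi13}.

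The problem of finding a weakly neutral coating for a core of general shape was posed by Kang, Li and Sakaguchi \cite{KaLiSa21}, \cite{KaLiSa22}; see also the survey \cite{JiKaLiSa21}. They solved it for small perturbations of a disk or of a ball, by the implicit function theorem. They also solved it for the perfectly conducting plane cores whose exterior conformal map has no term of order $-1$. A related problem with an imperfect interface is treated in \cite{KaLi19}. We know of no other existence result, and of no obstruction other than the obvious one that $1$ must lie between $a$ and $b$.

We show that the answer depends on the conductivities, with an explicit threshold. The simplest form of the main result is:

\begin{theorem}\label{thA}
Every core has a weakly neutral coating if and only if either
\begin{equation}
a>1\quad \text{and}\quad b^{-1}-1\geq (N-1)(a-1)  \label{c1}
\end{equation}
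or
\begin{equation}
a<1\quad \text{and}\quad b-1\geq (N-1)(a^{-1}-1).  \label{c2}
\end{equation}
If so, the coating can be chosen connected, with $\mathcal{C}^{\infty }$ boundary. If not, no core has a weakly neutral coating once it has been sufficiently flattened in one direction.
\end{theorem}

For instance, if $N=3$ and $a=2$, all the shapes can be coated if and only if $b\leq 1/3$. If $N=2$, the conditions are $ab\leq 1$ when $a>1$ and $ab\geq 1$ when $a<1$.

More can be said about an individual core. If $H$ is a positive or negative definite symmetric matrix and $\lambda (H)$ is its eigenvalue of least modulus, set
\begin{equation}
\alpha (H):=\tr H/\lambda (H).  \label{alpha}
\end{equation}
Thus $\alpha (H)\geq N$, with equality only when $H$ is a multiple of $I$. We shall prove:

(i) $D$ has a weakly neutral coating if $b<1<a$ and $\alpha (M(D))<N-1+b^{-1}$, or if $a<1<b$ and $\alpha (M(D)^{-1})<N-1+b$ (Theorem \ref{thexist}).

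(ii) The shell can then be chosen diffeomorphic to $\partial D\times \lbrack 0,1)$ if $\partial D$ is smooth, and the coating can be chosen star-shaped if $D$ is (same theorem).

(iii) $D$ has a weakly neutral coating for \emph{every} $b$ with $(a-1)(b-1)<0$ if and only if $M(D)$ is a multiple of $I$ (Theorem \ref{thweak}).

(iv) These properties remain true when $a=\infty $ or $a=0$, provided that $D$ has no cavity (Theorem \ref{thextreme}).

The existence statements of \cite{KaLiSa21} and \cite{KaLiSa22} are special cases of (i) and (iv) (Examples \ref{exball} and \ref{explane}), although those papers describe their coatings more explicitly. Ours are not convex: they consist of a thin layer carrying finitely many long and thin spikes. For a given core, the condition in (i) is only claimed to be sufficient. However, the necessity in Theorem \ref{thA} holds for arbitrary measurable shells, so that no other design can improve (\ref{c1}) or (\ref{c2}).

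The paper is organized as follows. Section \ref{tensor} collects the properties of the polarization tensor that we need. These include a bound for $\alpha (M(D)^{\pm 1})$ independent of the shape, derived from the trace bounds of Lipton \cite{Li93} and Capdeboscq and Vogelius \cite{CaVo03}.

In Section \ref{spikes}, we show that the effects of the core and of spikes with different directions add up in the limit (Theorem \ref{thspike}). The tensor of a single thin cylinder is known \cite{BeCaGoFr09}, and domains with thin arms were used in \cite{AmCaKaKiLi06} to attain prescribed tensors with one phase. Existence follows in Section \ref{existence}, from a description of the cone generated by the spikes and Brouwer's theorem.

The nonexistence results are in Section \ref{nonexistence}. The main one relies on the translation method of Murat--Tartar and Lurie--Cherkaev (see \cite[Chapter 24]{Mi02}). The usual constant translation parameter is too crude when $a<1$ and $N\geq 3$. We let it vanish on the core, which costs nothing in the limit because the core is flat. Section \ref{extreme} is devoted to the cases $a=\infty $ and $a=0$.

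\textbf{Notation.} We set $m:=N-1$. Depending on context, $|\cdot |$ is the euclidean norm or the Lebesgue measure, and $1_{F}$ is the characteristic function of $F$. The norm of $L^{2}(F)$ is $\|\cdot \|_{F}$, abbreviated $\|\cdot \|$ when $F=\R^{N}$. Integrals without a domain are over $\R^{N}$.

The space $\mathcal{G}$ of the gradients belonging to $(L^{2})^{N}$ is the closure of $\nabla \mathcal{C}_{0}^{\infty }$. The orthogonal projection $\Gamma $ onto $\mathcal{G}$ is the Fourier multiplier with symbol $|\xi |^{-2}\xi \otimes \xi $. Constants denoted by $C$ may vary from line to line.

\section{The polarization tensor}\label{tensor}

By a \emph{conductivity}, we mean a measurable function $\sigma $ bounded above and below by positive constants and equal to $1$ outside a bounded set. In particular, (\ref{sigma}) is a conductivity for every bounded measurable set $S$ disjoint from $D$. From now on, the word \emph{shell} refers to any such set.

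It is enough to prescribe the field at infinity in a weak, averaged sense.

\begin{theorem}\label{thdef}
Let $\sigma $ be a conductivity and $e\in \R^{N}$. Up to an additive constant, there is a unique $u\in H_{loc}^{1}$ such that $\nabla \cdot (\sigma \nabla u)=0$ and that $w:=u-e\cdot x$ satisfies
\begin{equation}
\lim_{R\rightarrow \infty }R^{-N-1}\int_{|x|<R}|w|=0.  \label{growth}
\end{equation}
The field $E_{\sigma }(e):=\nabla u$ satisfies $E_{\sigma }(e)=e-\Gamma ((\sigma -1)E_{\sigma }(e))$, and (\ref{far}) holds with $M=M(\sigma )$ given by
\begin{equation}
M(\sigma )e=\int (\sigma -1)E_{\sigma }(e).  \label{M}
\end{equation}
\end{theorem}

\begin{proof}
The equation reads $-\Delta w=\nabla \cdot f$, where $f:=(\sigma -1)\nabla u\in (L^{2})^{N}$ has compact support. By a theorem of Rabier \cite[Section 4]{Ra18}, if the Laplacian of $w\in L_{loc}^{1}$ is the divergence of an $L^{2}$ field, then (\ref{growth}) holds if and only if $\nabla w\in (L^{2})^{N}$. The problem is therefore to find $G=\nabla w\in \mathcal{G}$ such that
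\begin{equation}
\int \sigma G\cdot G^{\prime }=-\int (\sigma -1)e\cdot G^{\prime },\qquad \forall G^{\prime }\in \mathcal{G}.  \label{weak}
\end{equation}
It has a unique solution by the Lax--Milgram theorem, and (\ref{weak}) means that $G=-\Gamma f$. Hence, up to a constant,
\begin{equation*}
w(x)=-\frac{1}{\omega _{N}}\int \frac{(x-y)\cdot f(y)}{|x-y|^{N}}\,dy,
\end{equation*}
which gives (\ref{far}) and (\ref{M}).
\end{proof}

\begin{lemma}\label{lmbasic}
Let $\sigma $ and $\tau $ be conductivities and $e,e^{\prime }\in \R^{N}$.\newline
(i) $M(\sigma )$ is symmetric and $M(\sigma )e\cdot e=\min_{G\in \mathcal{G}}J(G)$, where
\begin{equation*}
J(G):=\int \left[ (\sigma -1)|e+G|^{2}+|G|^{2}\right] .
\end{equation*}
The minimum is attained at $G=E_{\sigma }(e)-e$.\newline
(ii) $(M(\sigma )-M(\tau ))e\cdot e^{\prime }=\int (\sigma -\tau )E_{\sigma }(e)\cdot E_{\tau }(e^{\prime })$.\newline
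(iii) If $\widetilde{E}-e\in \mathcal{G}$ and $\nabla \cdot (\sigma \widetilde{E})=\nabla \cdot r$ with $r\in (L^{2})^{N}$, then
\begin{equation*}
\|\widetilde{E}-E_{\sigma }(e)\|\leq \|r\|/\inf \sigma .
\end{equation*}
In particular, $\|E_{\sigma }(e)-e\|\leq \|(\sigma -1)e\|/\inf \sigma $.
\end{lemma}

\begin{proof}
Write $E_{\sigma }(e)=e+G$. By (\ref{M}) and (\ref{weak}), for every $G^{\prime }\in \mathcal{G}$,
\begin{equation*}
M(\sigma )e\cdot e^{\prime }=\int \left[ (\sigma -1)(e+G)\cdot (e^{\prime }+G^{\prime })+G\cdot G^{\prime }\right] .
\end{equation*}
The choice $G^{\prime }=E_{\sigma }(e^{\prime })-e^{\prime }$ gives the symmetry and $M(\sigma )e\cdot e=J(G)$. Since $J$ is convex with Euler equation (\ref{weak}), (i) follows. For (ii), choose $G^{\prime }=E_{\tau }(e^{\prime })-e^{\prime }$ and subtract the same formula with the roles of $(\sigma ,e)$ and $(\tau ,e^{\prime })$ exchanged. For (iii), test the difference of the two equations with $\widetilde{E}-E_{\sigma }(e)\in \mathcal{G}$.
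\end{proof}

\begin{remark}\label{rmsign}
By (i), $M(\sigma )$ is nondecreasing in $\sigma $. If $\sigma \not\equiv 1$, it is positive definite when $\sigma \geq 1$ and negative definite when $\sigma \leq 1$ (take $G=0$). Thus $M(D,S)=0$ requires $(a-1)(b-1)<0$.
\end{remark}

\begin{remark}\label{rmcont}
For fixed $a$ and $b$, the tensor $M(D,S)$ depends continuously on $D$ and $S$ when the distance between two sets is the measure of their symmetric difference. Indeed, fix $\tau $, let $\sigma $ tend to $\tau $ in this sense and set $F:=\{\sigma \neq \tau \}$. The right-hand side of (ii) is at most $C\|E_{\sigma }(e)\|_{F}\|E_{\tau }(e^{\prime })\|_{F}$ in modulus. The first norm is bounded by (iii) and the second tends to $0$.
\end{remark}

The next lemma limits the anisotropy of a bare core. It is a consequence of the bounds in \cite{CaVo03}, \cite{Li93}. Since we need strict inequalities, we give a proof, based on the spectral representation of Bergman and Golden--Papanicolaou (see \cite{Mi02}).

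\begin{lemma}\label{lmHS}
Let $D$ be a core. If $a>1$, then $\alpha (M(D))<1+ma$. If $a<1$, then $\alpha (M(D)^{-1})<1+ma^{-1}$.
\end{lemma}

\begin{proof}
The operator $T:=1_{D}\Gamma 1_{D}$ on $(L^{2}(D))^{N}$ is self-adjoint and $0\leq T\leq I$. By Theorem \ref{thdef}, the field in $D$ is $(I+(a-1)T)^{-1}e$. Set $Q:=M(D)/((a-1)|D|)$ and let $|e|=1$. Then
\begin{equation*}
Qe\cdot e=\int_{[0,1]}\frac{d\mu _{e}(t)}{1+(a-1)t},
\end{equation*}
where the probability measure $\mu _{e}$ is the spectral measure of $T$ for the vector $|D|^{-1/2}e$. Its mean is $t(e):=|D|^{-1}\|\Gamma (1_{D}e)\|^{2}$. By Plancherel's theorem, $0<t(e)<1$, and the sum of $t(e)$ over any orthonormal basis is $1$. The integrand is convex on $[0,1]$, so that
\begin{equation*}
\frac{1}{1+(a-1)t(e)}\leq Qe\cdot e\leq 1+(a^{-1}-1)t(e).
\end{equation*}
Apply this to an orthonormal basis of eigenvectors of $Q$. If $a>1$, all the eigenvalues exceed $a^{-1}$ and $\tr Q\leq m+a^{-1}$. If $a<1$, all the eigenvalues of $Q^{-1}$ exceed $a$ and $\tr Q^{-1}\leq m+a$. The result follows since $\alpha $ is homogeneous of degree $0$.
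\end{proof}

\section{Spikes}\label{spikes}

Let $\mathcal{L}$ be the set of the positive semidefinite symmetric $N\times N$ matrices with trace $1$ and one-dimensional kernel. Its closure $\overline{\mathcal{L}}$ consists of all the singular positive semidefinite matrices with trace $1$. For $L\in \overline{\mathcal{L}}$, set
\begin{equation*}
P(L):=(I+(b-1)L)^{-1}.
\end{equation*}

Given $L\in \mathcal{L}$, choose a unit vector $\theta \in \ker L$ and denote by $\xi ^{\prime }$ the orthogonal projection of $\xi $ onto $\theta ^{\perp }$. The multiplier $\Gamma _{\theta }$ with symbol $|\xi ^{\prime }|^{-2}\xi ^{\prime }\otimes \xi ^{\prime }$ acts separately on each hyperplane orthogonal to $\theta $. The following lemma is classical; see for instance \cite{DiFr86}.

\begin{lemma}\label{lmell}
There is an open ellipsoid $Y\subset \theta ^{\perp }$, centered at $0$ and with $m$-dimensional measure $1$, such that $\Gamma _{\theta }(1_{Y}e)=Le$ in $Y$ for every $e\in \R^{N}$.
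\end{lemma}

\begin{proof}
If $m=1$, $Y$ is an interval and there is nothing to prove. Otherwise, choose coordinates of $\theta ^{\perp }$ in which $L$ is diagonal, with entries $l_{1},\dots ,l_{m}>0$. By the classical formula for the potential of an ellipsoid, if $Y=\{\sum \exp (t_{i})y_{i}^{2}<1\}$, then $\Gamma _{\theta }1_{Y}$ is constant in $Y$. It is diagonal, with entries $\partial _{i}\Phi (t)$, where $\Phi (t)$ is the mean value of $\log \sum \exp (t_{i})\omega _{i}^{2}$ over the unit sphere of $\R^{m}$.

The function $\Phi (t)-\sum l_{i}t_{i}$ is unchanged when the same constant is added to all the $t_{i}$, and it is bounded below by $\sum l_{i}(\max_{k}t_{k}-t_{i})-C$. It therefore has a minimum, at which $\partial _{i}\Phi =l_{i}$. A dilation normalizes the measure.
\end{proof}

A \emph{profile of type} $L$ is a bounded measurable set $Z\subset \R^{N}$ whose nonempty sections by the hyperplanes orthogonal to $\theta $ are homothetic to $Y$. We shall use the cylinder and the cone
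\begin{gather}
\{y+t\theta :y\in Y,\ 0<t<v\},  \label{cyl} \\
\{t(y+\theta ):y\in Y,\ 0<t<(Nv)^{1/N}\},  \label{cone}
\end{gather}
both of measure $v$. By Lemma \ref{lmell}, every profile satisfies
\begin{equation}
\Gamma _{\theta }(1_{Z}e)=Le\quad \text{a.e. in }Z.  \label{slice}
\end{equation}
For $\ell \geq 1$, let $\Lambda _{\theta ,\ell }$ be the linear map which multiplies $\theta $ by $\ell $ and the vectors of $\theta ^{\perp }$ by $\ell ^{-1/m}$. It preserves the measure. A \emph{spike} is a translate of $\Lambda _{\theta ,\ell }Z$.

\begin{theorem}\label{thspike}
Let $L_{1},\dots ,L_{k}\in \mathcal{L}$ have pairwise distinct kernels $\R\theta _{j}$ and let $Z_{j}$ be a profile of type $L_{j}$. Given $\ell _{n}\rightarrow \infty $ and bounded sequences $p_{jn}\in \R^{N}$, set $A_{jn}:=p_{jn}+\Lambda _{\theta _{j},\ell _{n}}Z_{j}$. If $D$ is a core and $S_{n}$ are shells such that
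\begin{equation}
\Big|S_{n}\,\triangle \,\bigcup_{j}A_{jn}\Big|\rightarrow 0,  \label{close}
\end{equation}
then
\begin{equation*}
M(D,S_{n})\rightarrow M(D)+(b-1)\sum_{j=1}^{k}|Z_{j}|P(L_{j}).
\end{equation*}
\end{theorem}

\begin{proof}
Fix $e$ and set $P_{j}:=P(L_{j})$ and
\begin{equation*}
f_{n}:=\sum_{j}1_{A_{jn}}P_{j}e,\qquad g_{j}:=\Gamma _{\theta _{j}}(1_{Z_{j}}P_{j}e),\qquad g_{jn}(x):=g_{j}(\Lambda _{\theta _{j},\ell _{n}}^{-1}(x-p_{jn})).
\end{equation*}
The change of variables $x\mapsto p_{jn}+\Lambda _{\theta _{j},\ell _{n}}x$ turns $\Gamma $ into the multiplier whose symbol is that of $\Gamma $ evaluated at $\Lambda _{\theta _{j},\ell _{n}}^{-1}\xi $. This symbol is bounded and tends a.e. to the symbol of $\Gamma _{\theta _{j}}$. By dominated convergence,
\begin{equation}
\Big\|\Gamma f_{n}-\sum_{j}g_{jn}\Big\|\rightarrow 0.  \label{approx}
\end{equation}

We claim that
\begin{equation}
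\|g_{jn}\|_{F_{n}}\rightarrow 0\quad \text{if }F_{n}=D,\text{ if }F_{n}=A_{in}\text{ with }i\neq j,\text{ or if }|F_{n}|\rightarrow 0.  \label{small}
\end{equation}
Since the change of variables preserves the $L^{2}$ norm, it suffices to prove this when $g_{j}$ is replaced with a bounded function with compact support. The third case is then clear. Also, $g_{jn}$ is supported in a tube of radius $C\ell _{n}^{-1/m}$ about the line $p_{jn}+\R\theta _{j}$, and the part of this tube in any fixed ball has measure tending to $0$. This settles the first case. It settles the second as well, for two such tubes with different directions can only meet in a fixed ball.

The same argument shows that $|A_{in}\cap A_{jn}|\rightarrow 0$ if $i\neq j$, and that $|S_{n}\cap B|\rightarrow 0$ for every ball $B$.

Let $\sigma _{0}$ and $\sigma _{n}$ be the conductivities (\ref{sigma}) with shells $\emptyset $ and $S_{n}$, and let $E_{0}:=E_{\sigma _{0}}(e)$. Since $E_{0}-e\in (L^{2})^{N}$, we have $\|E_{0}-e\|_{S_{n}}\rightarrow 0$. Define
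\begin{equation*}
\widetilde{E}_{n}:=E_{0}-(b-1)\Gamma f_{n}.
\end{equation*}
By (\ref{approx}) and (\ref{small}), $\|\widetilde{E}_{n}-E_{0}\|_{D}\rightarrow 0$. By (\ref{slice}), $e-(b-1)g_{jn}=P_{j}e$ a.e. in $A_{jn}$. Therefore (\ref{approx}) and (\ref{small}) also give
\begin{equation*}
\|\widetilde{E}_{n}-P_{j}e\|_{S_{n}\cap A_{jn}}\rightarrow 0,\qquad \|\widetilde{E}_{n}\|_{F_{n}}\rightarrow 0\ \text{ whenever }|F_{n}|\rightarrow 0.
\end{equation*}
Together with (\ref{close}), this yields $\|1_{S_{n}}\widetilde{E}_{n}-f_{n}\|\rightarrow 0$. As a result,
\begin{equation*}
r_{n}:=(\sigma _{n}-1)\widetilde{E}_{n}-(\sigma _{0}-1)E_{0}-(b-1)f_{n}\rightarrow 0\quad \text{in }(L^{2})^{N}.
\end{equation*}

Now $\sigma _{n}\widetilde{E}_{n}=\sigma _{0}E_{0}+(b-1)(f_{n}-\Gamma f_{n})+r_{n}$, and the first two terms are divergence free. By Lemma \ref{lmbasic} (iii), $\|E_{\sigma _{n}}(e)-\widetilde{E}_{n}\|\rightarrow 0$. Hence
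\begin{equation*}
(\sigma _{n}-1)E_{\sigma _{n}}(e)-(\sigma _{0}-1)E_{0}-(b-1)f_{n}\rightarrow 0
\end{equation*}
in $L^{2}$, and also in $L^{1}$ since these functions vanish outside sets of bounded measure. It remains to integrate and to use (\ref{M}).
\end{proof}

\section{Existence}\label{existence}

In view of Theorem \ref{thspike}, we must write $M(D)/(1-b)$ as a positive combination of matrices $P(L)$, with some room to spare. Denote by $\mathcal{S}$ the space of the symmetric $N\times N$ matrices.

\begin{lemma}\label{lmcone}
Let $H\in \mathcal{S}$ be positive definite. Suppose that either $b<1$ and $\alpha (H)<m+b^{-1}$, or $b>1$ and $\alpha (H^{-1})<m+b$. Then there are $L_{1},\dots ,L_{k}\in \mathcal{L}$ with pairwise distinct kernels such that the matrices $P(L_{j})$ span $\mathcal{S}$ and $H=\sum v_{j}P(L_{j})$ with $v_{1},\dots ,v_{k}>0$.
\end{lemma}

\begin{proof}
Let $\mathcal{K}$ be the convex cone generated by $P(\overline{\mathcal{L}})$. We first show that $H\in \mathcal{K}$.

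If $b<1$, set $s:=\tr H/(m+b^{-1})$. By hypothesis, $H-sI$ is positive definite, and its trace is $s(b^{-1}-1)$. Thus $H-sI=(b^{-1}-1)\sum s_{i}\nu _{i}\otimes \nu _{i}$, with $\nu _{i}$ orthonormal, $s_{i}>0$ and $\sum s_{i}=s$. Since $P(\nu \otimes \nu )=I+(b^{-1}-1)\nu \otimes \nu $, it follows that $H=\sum s_{i}P(\nu _{i}\otimes \nu _{i})$.

If $b>1$, choose $X\in \mathcal{S}\setminus \{0\}$ with $\tr X=0$. The matrix $H+sX$ is positive definite for $s$ in a bounded open interval. At both ends of this interval, $\alpha ((H+sX)^{-1})$ tends to $\infty $, because the largest eigenvalue of $H+sX$ is at least $\tr H/N$. Hence $H$ is a convex combination of two positive definite matrices $H^{\prime }$ such that $\alpha (H^{\prime -1})=m+b$. If $\lambda $ is the largest eigenvalue of such a matrix, then $L:=(\lambda H^{\prime -1}-I)/(b-1)$ is in $\overline{\mathcal{L}}$ and $H^{\prime }=\lambda P(L)$.

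The hypothesis is an open condition on $H$, so that $H$ is interior to a simplex with vertices in $\mathcal{K}$. It is therefore interior to the cone generated by finitely many $P(L_{j})$ with $L_{j}\in \overline{\mathcal{L}}$. This means that these matrices span $\mathcal{S}$ and that $H$ is a combination of them with positive coefficients. Both properties persist under small perturbations of the $L_{j}$. We may thus assume that $L_{j}\in \mathcal{L}$ and, after small rotations, that the kernels are distinct.
\end{proof}

We say that a domain is \emph{star-shaped} if it has the form $\{r\omega :|\omega |=1,\ 0\leq r<\rho (\omega )\}$, where $\rho $ is continuous and positive.

\begin{theorem}\label{thexist}
Let $D$ be a core. Suppose that either
\begin{equation*}
b<1<a\quad \text{and}\quad \alpha (M(D))<N-1+b^{-1}
\end{equation*}
or
\begin{equation*}
a<1<b\quad \text{and}\quad \alpha (M(D)^{-1})<N-1+b.
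\end{equation*}
Then $D$ has a connected weakly neutral coating $\Omega $ with $\mathcal{C}^{\infty }$ boundary. Furthermore:\newline
(i) If $\partial D$ is $\mathcal{C}^{\infty }$, then $\Omega $ can be chosen so that $\overline{\Omega }\setminus D$ is diffeomorphic to $\partial D\times \lbrack 0,1]$.\newline
(ii) If $D$ is star-shaped, then $\Omega $ can be chosen star-shaped.
\end{theorem}

\begin{proof}
By Remark \ref{rmsign}, $H:=M(D)/(1-b)$ is positive definite. Let $L_{j}$ be given by Lemma \ref{lmcone}, with corresponding $\theta _{j}$ and $Y_{j}$. There are a closed ball $\mathcal{B}\subset \mathcal{S}$ centered at $0$ and affine functions $v_{j}:\mathcal{B}\rightarrow (0,\infty )$ such that
\begin{equation}
\sum_{j}v_{j}(X)P(L_{j})=H+X,\qquad \forall X\in \mathcal{B}.  \label{param}
\end{equation}
Let $Z_{j}(X)$ be the profile (\ref{cyl}) of type $L_{j}$ and measure $v_{j}(X)$; in case (ii), use (\ref{cone}) instead.

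Suppose that we have found $\ell _{n}\rightarrow \infty $, bounded sequences $p_{jn}$, and coatings $\Omega _{n}(X)$ with the required shape, continuous in measure with respect to $X\in \mathcal{B}$, such that
\begin{equation}
\sup_{X\in \mathcal{B}}\Big|(\Omega _{n}(X)\setminus D)\,\triangle \,\bigcup_{j}\left( p_{jn}+\Lambda _{\theta _{j},\ell _{n}}Z_{j}(X)\right) \Big|\rightarrow 0.  \label{goal}
\end{equation}
By Remark \ref{rmcont}, the map $F_{n}(X):=M(D,\Omega _{n}(X)\setminus D)/(b-1)$ is continuous on $\mathcal{B}$. If $X_{n}\rightarrow X$ in $\mathcal{B}$, then $|Z_{j}(X_{n})\triangle Z_{j}(X)|\rightarrow 0$, so that $F_{n}(X_{n})\rightarrow X$ by Theorem \ref{thspike} and (\ref{param}). The same is true along subsequences. Hence $F_{n}$ tends to the identity uniformly on $\mathcal{B}$. For large $n$, the map $X\mapsto X-F_{n}(X)$ sends $\mathcal{B}$ into itself. It has a fixed point $X$ by Brouwer's theorem, and $\Omega _{n}(X)$ is weakly neutral.

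We now construct $\Omega _{n}(X)$. Since $|\partial D|=0$, there are uniformly bounded domains $D_{n}\supset \overline{D}$ with $\mathcal{C}^{\infty }$ boundary such that $|D_{n}\setminus D|\rightarrow 0$: take components of regular superlevel sets of cut-off functions. In case (i), take tubular neighborhoods of $\overline{D}$.

Let $p_{jn}$ maximize $x\cdot \theta _{j}$ on $\overline{D}_{n}$. The outer normal to $D_{n}$ at $p_{jn}$ is $\theta _{j}$, so these $k$ points are distinct. Every point of the half-line $p_{jn}+[0,\infty )\theta _{j}$ has $p_{jn}$ as its nearest point in the convex hull of $\overline{D}_{n}$. Thus the $k$ half-lines are disjoint and, having different directions, they are at positive distance from one another. Consequently, there are $r_{n},h_{n}\in (0,1)$ such that the half-cylinders
\begin{equation*}
K_{jn}:=\{p_{jn}+y+t\theta _{j}:y\perp \theta _{j},\ |y|<r_{n},\ t>-h_{n}\}
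\end{equation*}
are disjoint and $D_{n}\cap K_{jn}$ is given by $t<\phi _{jn}(y)$, with $\phi _{jn}$ smooth and $-h_{n}<\phi _{jn}\leq 0$.

Choose $\ell _{n}\geq n$ so large that $Y_{jn}:=\ell _{n}^{-1/m}Y_{j}$ is contained in $\{|y|<r_{n}\}$ for every $j$. Pick $\chi _{jn}\in \mathcal{C}_{0}^{\infty }(Y_{jn})$ with $0\leq \chi _{jn}\leq 1$ and $\int_{Y_{jn}}(1-\chi _{jn})\leq \ell _{n}^{-2}$. Let $\Omega _{n}(X)$ coincide with $D_{n}$ outside the half-cylinders and be given in $K_{jn}$ by
\begin{equation*}
t<\phi _{jn}(y)+\ell _{n}v_{j}(X)\chi _{jn}(y).
\end{equation*}
This is a smooth domain containing $\overline{D}$. Since $Y_{jn}$ has measure $\ell _{n}^{-1}$, the left-hand side of (\ref{goal}) is at most $|D_{n}\setminus D|+C\ell _{n}^{-1}$. Multiplying the $\chi _{jn}$ by a factor ranging over $[0,1]$ gives an isotopy from $\partial D_{n}$ to $\partial \Omega _{n}(X)$ in $\R^{N}\setminus \overline{D}$, and (i) follows from the isotopy extension theorem.

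In case (ii), let $\rho $ be the radial function of $D$ and let $\rho _{n}>\rho $ be smooth and tend uniformly to $\rho $. Take $p_{jn}=0$ and $\ell _{n}=n$. The spike $\Lambda _{\theta _{j},n}Z_{j}(X)$ is the set of the points $r\omega $ with $\omega \in U_{jn}$ and
\begin{equation*}
0<r<R_{jn}(\omega ,X):=n(Nv_{j}(X))^{1/N}/(\omega \cdot \theta _{j}).
\end{equation*}
Here $U_{jn}$ is a neighborhood of $\theta _{j}$ in the unit sphere, independent of $X$, shrinking to $\theta _{j}$ and of area $O(n^{-N})$. Choose $\chi _{jn}\in \mathcal{C}_{0}^{\infty }(U_{jn})$ with $0\leq \chi _{jn}\leq 1$, equal to $1$ except on a subset of $U_{jn}$ of area at most $n^{-N-1}$. Let $\Omega _{n}(X)$ be the star-shaped domain with radial function $\rho _{n}+\sum_{j}\chi _{jn}R_{jn}(\cdot ,X)$. In polar coordinates, the left-hand side of (\ref{goal}) is at most $C\sup (\rho _{n}-\rho )+Cn^{-1}$. This completes the proof.
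\end{proof}

\begin{corollary}\label{corsuff}
If (\ref{c1}) or (\ref{c2}) holds, the conclusions of Theorem \ref{thexist} are true for every core.
\end{corollary}

\begin{proof}
Condition (\ref{c1}) implies $b<1$ and $1+ma\leq m+b^{-1}$. Condition (\ref{c2}) implies $b>1$ and $1+ma^{-1}\leq m+b$. Now use Lemma \ref{lmHS}.
\end{proof}

\begin{example}\label{exball}
Suppose that $D_{0}$ is invariant under a group of orthogonal transformations acting irreducibly on $\R^{N}$, as are the ball, the cube and the regular simplex. The symmetric matrix $M(D_{0})$ commutes with the group, so it is a multiple of $I$ and $\alpha (M(D_{0})^{\pm 1})=N$. Fix any $a$ and $b$ with $(a-1)(b-1)<0$. By Remark \ref{rmcont}, Theorem \ref{thexist} applies to every core $D$ for which $|D\triangle D_{0}|$ is small enough. No closeness of the boundaries is needed.
\end{example}

\section{Flat cores and weak shells}\label{nonexistence}

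Write $x=(x^{\prime },x_{N})$ and let $e_{1},\dots ,e_{N}$ be the canonical basis. Given a core $D$, set
\begin{equation*}
D_{\varepsilon }:=\{(x^{\prime },\varepsilon x_{N}):x\in D\},\qquad V:=|D_{\varepsilon }|=\varepsilon |D|.
\end{equation*}
We assume $b\neq 1$ and define
\begin{equation}
\gamma :=m-1+b^{-1}\ \text{ if }b<1,\qquad \gamma :=\frac{m^{2}}{m-1+b}\ \text{ if }b>1.  \label{gamma}
\end{equation}
The point of the next lemma is that it is uniform with respect to the shell.

\begin{lemma}\label{lmflat}
For every $\eta >0$, there is $\varepsilon _{0}>0$ with the following property. If $0<\varepsilon <\varepsilon _{0}$ and $S$ is any shell for $D_{\varepsilon }$, the entries of $M=M(D_{\varepsilon },S)$ satisfy
\begin{gather}
M_{NN}\leq (1-a^{-1})V+(b-1)|S|+\eta (V+|S|),  \label{upper} \\
\sum_{i=1}^{m}M_{ii}\geq m(a-1)V+\gamma (b-1)|S|-\eta (V+|S|).  \label{lower}
\end{gather}
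\end{lemma}

\begin{proof}
Set $W:=V+|S|$. Below, $o(\cdot )$ refers to $\varepsilon \rightarrow 0$, uniformly in $S$. The symbol of $\Gamma $ at $(\xi ^{\prime },\xi _{N}/\varepsilon )$ tends a.e. to $e_{N}\otimes e_{N}$. By a change of variables and dominated convergence,
\begin{equation}
\|\Gamma (1_{D_{\varepsilon }}e)-(e\cdot e_{N})1_{D_{\varepsilon }}e_{N}\|=o(V^{1/2}),\qquad \forall e\in \R^{N}.  \label{flat}
\end{equation}

To prove (\ref{upper}), use Lemma \ref{lmbasic} (i) with $e=e_{N}$ and $G=\Gamma G_{0}$, where $G_{0}:=(a^{-1}-1)1_{D_{\varepsilon }}e_{N}$. The functional $J$ makes sense on all of $(L^{2})^{N}$, and $J(G)=J(G_{0})+o(W)$ by (\ref{flat}). Since $J(G_{0})=(1-a^{-1})V+(b-1)|S|$, the inequality follows.

We turn to (\ref{lower}). For $1\leq i\leq m$, write $E_{\sigma }(e_{i})=e_{i}+\nabla w_{i}$ and set
\begin{equation*}
|F|^{2}:=\sum_{i=1}^{m}|\nabla w_{i}|^{2},\qquad d:=\sum_{i=1}^{m}\partial _{i}w_{i},\qquad q:=d^{2}-\sum_{i,j=1}^{m}\partial _{j}w_{i}\,\partial _{i}w_{j}.
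\end{equation*}
By Lemma \ref{lmbasic}, $\int |F|^{2}\leq CW$ and
\begin{equation}
\sum_{i=1}^{m}M_{ii}=\int \left[ m(\sigma -1)+2(\sigma -1)d+\sigma |F|^{2}\right] .  \label{sum}
\end{equation}
Also, by (\ref{flat}),
\begin{equation}
\int_{D_{\varepsilon }}d=\sum_{i=1}^{m}\int \Gamma (1_{D_{\varepsilon }}e_{i})\cdot \nabla w_{i}=o(W).  \label{mean}
\end{equation}

Given $\delta >0$, choose $\zeta \in \mathcal{C}_{0}^{\infty }$ such that $0\leq \zeta \leq 1$, $\zeta =1$ on $D$ and $|\operatorname{Supp}\zeta \setminus D|\leq \delta |D|$. Set
\begin{equation*}
\zeta _{\varepsilon }(x):=\zeta (x^{\prime },x_{N}/\varepsilon ),\qquad b_{0}:=\min \{1,b\},\qquad t:=b_{0}(1-\zeta _{\varepsilon }).
\end{equation*}
Note that $0\leq t\leq \sigma $ everywhere. We claim that
\begin{equation}
\int tq=o(W).  \label{null}
\end{equation}
First, $\int q=0$ by Plancherel's theorem. Next, $q=\sum_{i,j\leq m}\partial _{i}(w_{i}\partial _{j}w_{j}-w_{j}\partial _{j}w_{i})$ in the sense of distributions, whence
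\begin{equation*}
\int \zeta _{\varepsilon }q=-\sum_{i,j=1}^{m}\int \partial _{i}\zeta _{\varepsilon }\,(w_{i}\partial _{j}w_{j}-w_{j}\partial _{j}w_{i}).
\end{equation*}
No derivative with respect to $x_{N}$ is involved, so the $\partial _{i}\zeta _{\varepsilon }$ are bounded independently of $\varepsilon $. They are supported in $\Sigma _{\varepsilon }:=\{|x^{\prime }|<R,\ |x_{N}|<R\varepsilon \}$ for some fixed $R$. Normalize $w_{i}$ to have mean value $0$ on $\Sigma _{1}$. By the trace and Poincar\'{e} inequalities, the norm of $w_{i}$ in $L^{2}$ of any horizontal section of $\Sigma _{1}$ is at most $C\|\nabla w_{i}\|$. Thus $\|w_{i}\|_{\Sigma _{\varepsilon }}\leq C\varepsilon ^{1/2}\|\nabla w_{i}\|$ and $|\int \zeta _{\varepsilon }q|\leq C\varepsilon ^{1/2}W$, which proves (\ref{null}).

Since $q\geq d^{2}-|F|^{2}$ and $m|F|^{2}\geq d^{2}$, we have the pointwise bound
\begin{equation*}
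\sigma |F|^{2}+tq\geq (\sigma -t)|F|^{2}+td^{2}\geq \frac{\sigma +(m-1)t}{m}\,d^{2}.
\end{equation*}
Add $tq$ to the integrand in (\ref{sum}). The new integrand is nonnegative outside $D_{\varepsilon }\cup S$, and it is at least $m(a-1)+2(a-1)d$ in $D_{\varepsilon }$. In $S$, minimization with respect to $d$ shows that it is at least
\begin{equation*}
m(b-1)-\frac{m(b-1)^{2}}{b+(m-1)t}.
\end{equation*}
This quantity is bounded below by a constant depending only on $b$ and $N$. It equals $\gamma (b-1)$ where $t=b_{0}$, that is, everywhere in $S$ except on a set of measure at most $\delta V$. By (\ref{sum}), (\ref{mean}) and (\ref{null}),
\begin{equation*}
\sum_{i=1}^{m}M_{ii}\geq m(a-1)V+\gamma (b-1)|S|-C\delta V+o(W),
\end{equation*}
with $C$ independent of $\delta $. It remains to choose $\delta $, and then $\varepsilon _{0}$, small enough.
\end{proof}

Together with Corollary \ref{corsuff}, the next result proves Theorem \ref{thA}.

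\begin{theorem}\label{thflat}
Suppose that neither (\ref{c1}) nor (\ref{c2}) holds and let $D$ be a core. If $\varepsilon >0$ is small enough, then $M(D_{\varepsilon },S)\neq 0$ for every shell $S$.
\end{theorem}

\begin{proof}
By Remark \ref{rmsign}, we may assume $(a-1)(b-1)<0$. By (\ref{gamma}), condition (\ref{c1}) is $\gamma \geq ma$ when $a>1$, and condition (\ref{c2}) is $\gamma \leq ma$ when $a<1$. The hypothesis is therefore
\begin{equation}
(a-1)(\gamma -ma)<0.  \label{fail}
\end{equation}
Let $0<\eta <\frac{1}{2}|b-1|\min \{1,\gamma \}$ and let $\varepsilon <\varepsilon _{0}$ as in Lemma \ref{lmflat}. If $M(D_{\varepsilon },S)=0$, then $s:=|S|/V$ satisfies
\begin{equation*}
0\leq 1-a^{-1}+(b-1)s+\eta (1+s),\qquad m(a-1)+\gamma (b-1)s\leq \eta (1+s).
\end{equation*}
The first inequality if $b<1$, and the second if $b>1$, shows that $s\leq C$, where $C$ depends only on $a,b$ and $N$. Multiply the first inequality by $\gamma $ and combine it with the second to get
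\begin{equation*}
a^{-1}(a-1)(\gamma -ma)\geq -(\gamma +1)(1+C)\eta .
\end{equation*}
This contradicts (\ref{fail}) if $\eta $ was chosen small enough.
\end{proof}

We now fix the core and let $b$ vary. The isotropy of $M(D)$, used in Example \ref{exball}, turns out to be necessary if shells of low contrast are to be allowed.

\begin{theorem}\label{thweak}
Let $D$ be a core.\newline
(i) If $M(D)$ is a multiple of $I$, then $D$ has a weakly neutral coating for every $b$ such that $(a-1)(b-1)<0$.\newline
(ii) Otherwise, if $b$ is close enough to $1$, then $M(D,S)\neq 0$ for every shell $S$.
\end{theorem}

\begin{proof}
Part (i) follows from Theorem \ref{thexist}. For (ii), assume $1/2\leq b\leq 2$ and $|e|=1$. Let $E$ and $E_{0}$ be the fields generated by $e$ with and without the shell. From
\begin{equation*}
\int \sigma |E-E_{0}|^{2}=(1-b)\int_{S}E_{0}\cdot (E-E_{0}),
\end{equation*}
we get $\|E-E_{0}\|_{S}\leq 2|b-1|\,\|E_{0}\|_{S}$. On the other hand, $\|E_{0}-e\|\leq C$. By Lemma \ref{lmbasic} (ii),
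\begin{equation}
\big|M(D,S)-M(D)-(b-1)|S|I\big|\leq C|b-1|\left( 1+|S|^{1/2}+|b-1||S|\right) ,  \label{born}
\end{equation}
where $C$ depends only on $N$ and on the bound for $\|E_{0}-e\|$. With $s:=|b-1||S|$, the right-hand side is at most $C|b-1|^{1/2}(1+s)$. If $M(D,S)=0$ and $b$ is close to $1$, this implies first that $s\leq C$, and next that the distance from $M(D)$ to $\R I$ is at most $C|b-1|^{1/2}$. This is impossible if $|b-1|$ is small enough.
\end{proof}

\section{Perfectly conducting and insulating cores}\label{extreme}

In this section, $D$ is a core such that $\R^{N}\setminus \overline{D}$ is connected, and we write $M_{a}(D,S)$ to display the dependence on $a$.

When $a=0$, the equation $\nabla \cdot (\sigma \nabla u)=0$ is replaced with
\begin{equation}
\int_{\R^{N}\setminus D}\sigma \nabla u\cdot \nabla \varphi =0  \label{ext}
\end{equation}
for every $\varphi \in \mathcal{C}_{0}^{\infty }$. When $a=\infty $, $u$ is constant in $D$ and (\ref{ext}) is required only for the functions $\varphi $ that are constant in $D$. In both cases, the solution with $\nabla u-e\in (L^{2}(\R^{N}\setminus D))^{N}$ is unique up to a constant, and $M_{a}(D,S)$ is defined by (\ref{far}).

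\begin{lemma}\label{lmunif}
Given $b>0$ and $s_{0}>0$, there is $C>0$ such that
\begin{equation}
\|E_{\sigma }(e)-e\|\leq C,\qquad \|E_{\sigma }(e)\|_{D}\leq C\min \{1,a^{-1}\}  \label{unif}
\end{equation}
whenever $0<a<\infty $, $|e|=1$ and $|S|\leq s_{0}$. Furthermore, $M_{a}(D,S)$ tends to $M_{0}(D,S)$ as $a\rightarrow 0$ and to $M_{\infty }(D,S)$ as $a\rightarrow \infty $, uniformly for $|S|\leq s_{0}$.
\end{lemma}

\begin{proof}
Write $E:=E_{\sigma }(e)=e+\nabla w$ and $b_{0}:=\min \{1,b\}$, and fix an open ball $B\supset \overline{D}$.

Suppose that $a\geq 1$. Choose $w_{0}\in \mathcal{C}_{0}^{\infty }(B)$ equal to $-e\cdot x$ in $D$. By Lemma \ref{lmbasic} (i), $J(\nabla w)\leq J(\nabla w_{0})\leq C$. On the other hand, dropping the term $(a-1)\|E\|_{D}^{2}$ gives $J(\nabla w)\geq b_{0}\|\nabla w\|^{2}-C\|\nabla w\|-C$. Hence $\|\nabla w\|\leq C$.

By the extension theorem and Poincar\'{e}'s inequality in $D$, there is $\varphi \in H_{0}^{1}(B)$ with $\nabla \varphi =E$ in $D$ and $\|\nabla \varphi \|\leq C\|E\|_{D}$. Then
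\begin{equation*}
a\|E\|_{D}^{2}=-\int_{B\setminus D}\sigma E\cdot \nabla \varphi \leq C\|E\|_{D},
\end{equation*}
which proves (\ref{unif}) in this case.

Suppose that $a\leq 1$. Since $w$ is harmonic in $D$, Dirichlet's principle and extension from the connected Lipschitz set $B\setminus \overline{D}$ give $\|\nabla w\|_{D}\leq C\|\nabla w\|_{\R^{N}\setminus D}$. By (\ref{weak}), $b_{0}\|\nabla w\|_{\R^{N}\setminus D}^{2}\leq C\|\nabla w\|$, and (\ref{unif}) follows again.

By (\ref{unif}) and Lemma \ref{lmbasic} (ii), $|M_{a}(D,S)-M_{a^{\prime }}(D,S)|$ is at most $C|a-a^{\prime }|$ if $a,a^{\prime }\leq 1$, and at most $C|a^{-1}-a^{\prime -1}|$ if $a,a^{\prime }\geq 1$. Both limits thus exist uniformly. By (\ref{unif}), every weak limit of $\nabla w$ as $a\rightarrow 0$ or $a\rightarrow \infty $ yields the solution of the limiting problem. For fixed $S$, the functions $w$ are harmonic outside a fixed ball, so that their gradients converge locally uniformly there. The coefficient $Me$ in (\ref{far}) can be read off from $\nabla w$ on a large sphere, and hence converges to that of the limit.
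\end{proof}

\begin{theorem}\label{thextreme}
Theorems \ref{thexist} and \ref{thweak} remain true when $a=\infty $ or $a=0$. In particular, a perfectly conducting core has a weakly neutral coating for every small enough $b>0$, and an insulating core has one for every large enough $b$.
\end{theorem}

\begin{proof}
By monotonicity in $a$ (Remark \ref{rmsign}), $M_{\infty }(D)$ is positive definite and $M_{0}(D)$ is negative definite. By the uniform convergence in Lemma \ref{lmunif}, Theorem \ref{thspike} and the continuity of $M(D,S)$ with respect to $S$ carry over to $a=\infty $ and $a=0$. Nothing else about $M$ was used in the proof of Theorem \ref{thexist}.

By (\ref{unif}) with $S=\emptyset $, the constant in (\ref{born}) is independent of $a$. Thus (\ref{born}) holds in the limit, and Theorem \ref{thweak} follows as before.
\end{proof}

\begin{example}\label{explane}
Let $N=2$ and $a=\infty $. Identify $\R^{2}$ with $\mathbb{C}$, and let
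\begin{equation*}
z=r(\zeta +c_{0}+c_{1}\zeta ^{-1}+\cdots ),\qquad r>0,
\end{equation*}
map $\{|\zeta |>1\}$ conformally onto the exterior of $D$. The potential of the bare core is $r\operatorname{Re}(\overline{e}\zeta -e\zeta ^{-1})$, so that $M_{\infty }(D)e=2\pi r^{2}(e+c_{1}\overline{e})$ and $\alpha (M_{\infty }(D))=2/(1-|c_{1}|)$. By Theorem \ref{thextreme}, $D$ has a weakly neutral coating as soon as
\begin{equation*}
|c_{1}|<\frac{1-b}{1+b}.
\end{equation*}
It has one for every $b<1$ if and only if $c_{1}=0$, which is the case treated in \cite{KaLiSa22}.
\end{example}

\begin{thebibliography}{99}

\bibitem{AmCaKaKiLi06} H. Ammari, Y. Capdeboscq, H. Kang, E. Kim and M. Lim, \emph{Attainability by simply connected domains of optimal bounds for the polarization tensor}, European J. Appl. Math. \textbf{17} (2006), 201--219.

\bibitem{AmKa07} H. Ammari and H. Kang, \emph{Polarization and Moment Tensors}, Springer, New York, 2007.

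\bibitem{AmKaLeLi13} H. Ammari, H. Kang, H. Lee and M. Lim, \emph{Enhancement of near cloaking using generalized polarization tensors vanishing structures. Part I: The conductivity problem}, Comm. Math. Phys. \textbf{317} (2013), 253--266.

\bibitem{BeCaGoFr09} E. Beretta, Y. Capdeboscq, F. de Gournay and E. Francini, \emph{Thin cylindrical conductivity inclusions in a three-dimensional domain: a polarization tensor and unique determination from boundary data}, Inverse Problems \textbf{25} (2009), 065004.

\bibitem{CaVo03} Y. Capdeboscq and M. S. Vogelius, \emph{Optimal asymptotic estimates for the volume of internal inhomogeneities in terms of multiple boundary measurements}, M2AN Math. Model. Numer. Anal. \textbf{37} (2003), 227--240.

\bibitem{Conf26} \emph{A characterization of confocal ellipsoids by Newtonian potentials and neutral inclusion problem}, preprint, arXiv:2612.29029 (2026).

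\bibitem{DiFr86} E. DiBenedetto and A. Friedman, \emph{Bubble growth in porous media}, Indiana Univ. Math. J. \textbf{35} (1986), 573--606.

\bibitem{HaSh62} Z. Hashin and S. Shtrikman, \emph{A variational approach to the theory of the effective magnetic permeability of multiphase materials}, J. Appl. Phys. \textbf{33} (1962), 3125--3131.

\bibitem{JiKaLiSa21} Y.-G. Ji, H. Kang, X. Li and S. Sakaguchi, \emph{Neutral inclusions, weakly neutral inclusions, and an over-determined problem for confocal ellipsoids}, in: Geometric Properties for Parabolic and Elliptic PDE's, Springer INdAM Ser. \textbf{47}, 2021.

\bibitem{KaLe14} H. Kang and H. Lee, \emph{Coated inclusions of finite conductivity neutral to multiple fields in two-dimensional conductivity or anti-plane elasticity}, European J. Appl. Math. \textbf{25} (2014), 329--338.

\bibitem{KaLi19} H. Kang and X. Li, \emph{Construction of weakly neutral inclusions of general shape by imperfect interfaces}, SIAM J. Appl. Math. \textbf{79} (2019), 396--414.

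\bibitem{KaLiSa21} H. Kang, X. Li and S. Sakaguchi, \emph{Polarization tensor vanishing structure of general shape: Existence for small perturbations of balls}, Asymptot. Anal. \textbf{125} (2021), 101--132.

\bibitem{KaLiSa22} H. Kang, X. Li and S. Sakaguchi, \emph{Existence of weakly neutral coated inclusions of general shape in two dimensions}, Appl. Anal. \textbf{101} (2022), 1330--1353.

\bibitem{Li93} R. Lipton, \emph{Inequalities for electric and elastic polarization tensors with applications to random composites}, J. Mech. Phys. Solids \textbf{41} (1993), 809--833.

\bibitem{Mi02} G. W. Milton, \emph{The Theory of Composites}, Cambridge University Press, Cambridge, 2002.

\bibitem{MiSe01} G. W. Milton and S. K. Serkov, \emph{Neutral coated inclusions in conductivity and anti-plane elasticity}, Proc. R. Soc. Lond. A \textbf{457} (2001), 1973--1997.

\bibitem{Ra18} P. J. Rabier, \emph{$L^{p}$ regularity of homogeneous elliptic differential operators with constant coefficients on $\R^{N}$}, Rev. Mat. Iberoam. \textbf{34} (2018), 423--454.

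\end{thebibliography}

\end{document}
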